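\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\s}{\mathbf s}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The Rigidity Count for Frictional Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the infinitesimal rigidity of a generic finite packing of disks that cannot slip on each other is determined by its contact graph. We give an exact formula for the number of flexes and stresses, valid for every contact graph, and we identify the rigid clusters. The formula decides when the $(3,3)$ pebble game used for frictional granular material is correct for such packings. It is correct when there are no $4$-cycles, and in general it can miss a number of flexes proportional to the number of disks.
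\end{abstract}

\section{Introduction}\label{sec:intro}

Real grains are rough, and a contact between two of them carries a tangential force as well as a normal one. The simplest model of this is a packing of circular disks that may roll on each other but may not slip. Each of the $n$ disks has three degrees of freedom and each of the $m$ contacts removes two, so one expects rigidity to set in at about three contacts per disk \cite{Shundyak}. This global count does not say which packings are rigid, or where the rigid and the stressed parts of a packing are. For bar frameworks in the plane such questions are answered by Laman's theorem \cite{Laman}. For frictionless disks with generic radii, the expected counts were proved by Connelly, Gortler, Solomonides and Yampolskaya \cite{CGSY} and by Connelly, Gortler and Theran \cite{CGT}.

For disks with friction, Henkes, Quint, Fily and Schwarz \cite{Henkes} proposed the $(3,3)$ pebble game, and it has since been used on lattice models and on experiments \cite{LHS,LKDSH}. That algorithm is exact for rigid bodies pinned together at generic points \cite{Tay,Whiteley-union}. The contact points of a packing are far from generic, whatever the radii are. Those on one disk lie on a circle, and neighboring circles are tangent. This has a visible effect, since an even cycle of disks can turn like a train of gears, and it is acknowledged that the pebble game does not capture such motions \cite[Appendix B]{LKDSH}. So there is the problem of finding the analogue of Laman's theorem for frictional disks. To our knowledge it has been open whether the tangencies force any other hidden motions, and even whether the generic answer depends only on the graph.

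Here we solve this problem for finite packings in the plane with no-slip contacts. Charge a connected subgraph with $k$ vertices $3k-4$ if it is bipartite, and $3k-3$ if it is not. We prove in Theorem \ref{thm:main} that the number of independent constraints in a generic packing is the least total charge of a partition of its contacts into connected subgraphs. The coarsest optimal partition is the decomposition into rigid clusters.

The difficulty is that a packing with a given contact graph may have very little freedom. One cannot move one disk at a time, and part of a generic packing need not be generic. We therefore avoid induction on the graph. Instead we differentiate a flex along the manifold of packings, and find that the shapes of the clusters vary independently. M\"obius transformations show that this manifold lies in no hyperplane, which turns the independence of the shapes into linear independence of the constraints.

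\section{Packings of rough disks}\label{sec:rough}

A \emph{packing} is a collection of $n$ labeled disks in $\R^2$ with disjoint interiors. We record it as a point $x=(\p,\rr)\in\R^{3n}$, where $\p_i$ is the center and $r_i>0$ is the radius of disk $i$. Its \emph{contact graph} $G$ has an edge $ij$ whenever disks $i$ and $j$ touch. We write $E$ for the set of edges, and we assume that $m=|E|\ge1$. The segments joining the centers of touching disks form a drawing of $G$ without crossings. Conversely, every simple planar graph is a contact graph, by Koebe's theorem \cite{Stephenson}.

Let $\uu_{ij}=(\p_j-\p_i)/(r_i+r_j)$ be the unit normal at a contact, and let $J$ be rotation by a right angle. Give disk $i$ a velocity $\vv_i$ and a spin $\theta_i$. At their common point, disks $i$ and $j$ have velocities $\vv_i+r_i\theta_iJ\uu_{ij}$ and $\vv_j-r_j\theta_jJ\uu_{ij}$. We call $(\vv,\theta)$ a \emph{flex} if these agree at every contact, that is,
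\begin{equation}\label{eqn:flex}
\vv_j-\vv_i=(r_i\theta_i+r_j\theta_j)\,J\uu_{ij}\qquad\text{for all } ij\in E.
\end{equation}
The $2m\times 3n$ matrix of this system is the \emph{rigidity matrix} $R(x)$. The \emph{trivial} flexes are $\vv_i=\mathbf t+\lambda J\p_i$, $\theta_i=\lambda$, and they form a space of dimension $3$. The packing is \emph{infinitesimally rigid} if it has no others.

A \emph{stress} is a system of contact forces $\ff_{ij}=-\ff_{ji}\in\R^2$ that exerts no net force and no net torque on any disk:
\[
\sum_j\ff_{ij}=0,\qquad \sum_j\ff_{ij}\cdot J\uu_{ij}=0\qquad\text{for all } i.
\]
These are the linear dependencies among the rows of $R(x)$. So the flexes and the stresses form spaces of dimensions $3n-\rank R(x)$ and $2m-\rank R(x)$. We call a packing \emph{isostatic} if it is infinitesimally rigid and has no non-zero stress. As in the pebble game, no inequalities are imposed on the forces.

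If a graph of contacts is bipartite, we can keep the centers fixed and take $r_i\theta_i=g$ on one color class and $r_i\theta_i=-g$ on the other. We call this a \emph{gear motion}.

By (\ref{eqn:flex}), a flex satisfies $\vv_j-\vv_i=\lambda_{ij}J(\p_j-\p_i)$ on each edge, where
\[
\lambda_{ij}=\frac{r_i\theta_i+r_j\theta_j}{r_i+r_j}
\]
is the \emph{angular velocity} of the edge. Call two edges equivalent if their angular velocities agree in every flex. The equivalence classes are the \emph{clusters} of the packing. The centers of a connected set of edges move as one rigid body in every flex exactly when the set lies in one cluster. Nothing in the definition says that a cluster is connected, or that it keeps its shape without help from the other contacts.

\section{Coordinates}\label{sec:coordinates}

It is a standard device for plane frameworks to turn all velocities through a right angle, so that a flex becomes a parallel redrawing \cite{Whiteley-matroids}. The same device works here, with the spins becoming radii.

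Let $M=\R^{3n}$, with points $y=(\q,\s)$. Orient the edges arbitrarily, and for $e=ij$ define a linear map
\begin{equation}\label{eqn:D}
D_ey=(\q_j-\q_i,\ s_i+s_j)\in\R^3.
\end{equation}
Note that $D_ex\ne0$ for a packing $x$. For non-empty $A\subset E$ let $D_A=(D_e)_{e\in A}$ and $d(A)=\rank D_A$. Define the linear spaces
\begin{equation}\label{eqn:FH}
\begin{aligned}
F(x)&=\{y\in M\mid D_ey\in\R\,D_ex\text{ for each }e\in E\},\\
H_A(x)&=\{y\in M\mid D_Ay\in\R\,D_Ax\}=\R x+\ker D_A.
\end{aligned}
\end{equation}
In the first space each edge has its own scale factor, while in the second the edges of $A$ share one. The codimension of $H_A(x)$ is $d(A)-1$.

We identify a set of edges $A$ with the subgraph that it forms. Let $n(A)$ be the number of its vertices and $b(A)$ the number of its bipartite components. For connected $A$ put
\[
c(A)=3n(A)-3-b(A).
\]
For example, a single edge has $c(A)=2$.

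\begin{proposition}\label{prop:coordinates}
The substitution $\vv_i=J\q_i$, $\theta_i=s_i/r_i$ identifies the flexes of a packing $x$ with $F(x)$, and the scale factor of an edge with its angular velocity. If $A$ is connected, then $d(A)-1=c(A)$, and $y\in H_A(x)$ if and only if the disks of $A$ move by a trivial flex plus, when $A$ is bipartite, a gear motion.
\end{proposition}

\begin{proof}
Equation (\ref{eqn:flex}) becomes $\q_j-\q_i=(s_i+s_j)\uu_{ij}$. Since $D_ex=(r_i+r_j)(\uu_{ij},1)$, this says that $D_ey=\lambda_{ij}D_ex$.

Let $A$ be connected. Then $y\in\ker D_A$ if and only if $\q$ is constant on the vertices of $A$ and $s_i=-s_j$ along its edges. The last condition leaves one free parameter if $A$ is bipartite, and none otherwise. Hence $d(A)=3n(A)-2-b(A)$, and on the disks of $A$ the kernel consists of translations and gear motions. The vector $y=x$ is the rotation about the origin.
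\end{proof}

Define
\begin{equation}\label{eqn:rho}
\rho=\min_{\mathcal P}\sum_{A\in\mathcal P}\bigl(d(A)-1\bigr),
\end{equation}
where $\mathcal P$ runs over the partitions of $E$. A partition attaining the minimum is \emph{optimal}. The function $d$ is additive over connected components, so splitting a disconnected part lowers the sum. Thus the parts of an optimal partition are connected, and $\rho=\rho(G)$ is also the minimum of $\sum c(A)$ over the partitions of $E$ into connected sets.

\begin{corollary}\label{cor:upper}
Every packing $x$ with contact graph $G$ has $\rank R(x)\le\rho(G)$.
\end{corollary}

\begin{proof}
For any partition $\mathcal P$ we have $\bigcap_{A\in\mathcal P}H_A(x)\subset F(x)$, and therefore
\begin{equation}\label{eqn:upper}
\codim F(x)\le\codim\bigcap_{A\in\mathcal P}H_A(x)\le\sum_{A\in\mathcal P}\bigl(d(A)-1\bigr).
\end{equation}
The left side is $\rank R(x)$.
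\end{proof}

\section{The manifold of packings}\label{sec:manifold}

We need two facts about what happens when both the centers and the radii vary. Let $x^0$ be a packing, and let $E_1$ be a subset of its contacts. Let $S$ be the set of $x=(\p,\rr)$ in a sufficiently small open ball about $x^0$ such that
\begin{equation}\label{eqn:tangency}
|\p_j-\p_i|=r_i+r_j\qquad\text{for all }ij\in E_1.
\end{equation}
We take the ball small enough that the radii stay positive and the centers stay distinct. Until Section \ref{sec:sliding} we only use $E_1=E$. In that case $S$ is a neighborhood of $x^0$ among the packings with the same contact graph.

The first fact is due to Connelly, Gortler and Theran \cite{CGT}. We recall their argument.

\begin{proposition}\label{prop:smooth}
The set $S$ is a smooth manifold of dimension $3n-|E_1|$, and
\[
T_xS=\{(\q,\s)\mid \uu_{ij}\cdot(\q_j-\q_i)=s_i+s_j\text{ for all }ij\in E_1\}.
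\]
\end{proposition}

\begin{proof}
It is enough to show that these linear equations are independent at $x^0$. A dependency is a set of scalars $t_{ij}=t_{ji}$ such that $\sum_jt_{ij}\uu_{ij}=0$ and $\sum_jt_{ij}=0$ for each $i$. Equivalently, $\sum_jt_{ij}\,\ell(\uu_{ij})=0$ for every affine function $\ell$.

Suppose that some $t_{ij}\ne0$, and discard the edges with $t_{ij}=0$. Cauchy's lemma says that if the edges of a simple plane graph with at least one edge are given signs, then around some non-isolated vertex the sign changes at most twice \cite{AZ}. At such a vertex $i$ the $\uu_{ij}$ are distinct points of the unit circle, and the two signs occupy disjoint arcs. So there is an affine function $\ell$ with $t_{ij}\,\ell(\uu_{ij})>0$ for all the remaining edges at $i$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:span}
Every non-empty open subset of $S$ spans $\R^{3n}$.
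\end{proposition}

\begin{proof}
Regard the centers as complex numbers $p_j$. Suppose that the linear function
\[
\sum_j\bigl(\operatorname{Re}(\alpha_jp_j)+\beta_jr_j\bigr),\qquad \alpha_j\in\C,\ \beta_j\in\R,
\]
vanishes on a neighborhood of $x=(\p,\rr)$ in $S$. For $|\tau|=1$ and $\zeta$ outside all the disks, consider the M\"obius transformation
\[
z\mapsto\tau\,\frac{\zeta z}{\zeta-z}=\tau\Bigl(\frac{\zeta^2}{\zeta-z}-\zeta\Bigr).
\]
With $P_j(\zeta)=|\zeta-p_j|^2-r_j^2$, it takes disk $j$ to the disk with center and radius
\[
\tau\Bigl(\frac{\zeta^2\,\overline{(\zeta-p_j)}}{P_j(\zeta)}-\zeta\Bigr)
\qquad\text{and}\qquad
\frac{|\zeta|^2r_j}{P_j(\zeta)}.
\]
It preserves external tangency, and it tends to the identity on bounded sets as $\tau\to1$ and $\zeta\to\infty$. So for all $\tau$ near $1$ and all large $\zeta$ we have $\operatorname{Re}(\tau\Phi(\zeta))+\Psi(\zeta)=0$, where
\[
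\Phi(\zeta)=\sum_j\alpha_j\Bigl(\frac{\zeta^2\,\overline{(\zeta-p_j)}}{P_j(\zeta)}-\zeta\Bigr),
\qquad
\Psi(\zeta)=\sum_j\beta_j\frac{|\zeta|^2r_j}{P_j(\zeta)}.
\]
The functions $\operatorname{Re}\tau$, $\operatorname{Im}\tau$ and $1$ are linearly independent on any arc, so $\Phi(\zeta)=\Psi(\zeta)=0$ for large $\zeta$. After multiplication by $\prod_kP_k(\zeta)$ these are polynomial identities in the real and imaginary parts of $\zeta$, and so they hold for all $\zeta$. Evaluate them at a point $\zeta\ne0$ that lies on circle $j$ and on no other circle. This gives $\alpha_j=0$ and $\beta_j=0$.
\end{proof}

\section{Splitting into clusters}\label{sec:splitting}

The main step uses nothing about disks beyond these two propositions, so we state it in general. Let $M$ be a finite-dimensional real vector space, and let $D_e:M\to V_e$, for $e$ in a finite set $E$, be linear maps to finite-dimensional spaces. Let $S\subset M$ be a smooth submanifold on which no $D_e$ takes the value $0$. We assume the following.
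\begin{enumerate}[(a)]
\item For each $x\in S$ there are subspaces $W_e(x)\subset V_e$, with $D_ex\in W_e(x)$, such that
\[
T_xS=\{y\in M\mid D_ey\in W_e(x)\text{ for all }e\in E\}.
\]
\item Every non-empty open subset of $S$ spans $M$.
\end{enumerate}

Define $d(A)$, $F(x)$, $H_A(x)$ and $\rho$ as in Section \ref{sec:coordinates}. The inequalities (\ref{eqn:upper}) still hold. Two elements of $E$ are in the same cluster of $x$ if their scale factors agree for every $y\in F(x)$. If $A_1,\dots,A_k$ are the clusters, we abbreviate $D_{A_a}$ to $D_a$ and $H_{A_a}$ to $H_a$. By the definition of a cluster,
\begin{equation}\label{eqn:intersection}
F(x)=H_1(x)\cap\dots\cap H_k(x).
\end{equation}
We say that $x$ \emph{splits} if the annihilators $H_a(x)^\perp\subset M^*$ form a direct sum. Our aim is to show that such points are dense.

The \emph{shape} of $A_a$ at a point $x'\in S$ is the point $\pi_a(x')=[D_ax']$ of projective space. Let $\widehat\pi_a=(\pi_b)_{b\ne a}$ record the shapes of all the other clusters. A vector $\xi\in T_xS$ is in the kernel of the differential $d\pi_a$ if and only if $D_a\xi\in\R\,D_ax$.

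\begin{proposition}\label{prop:shrink}
Every non-empty open subset of $S$ contains a non-empty open set $U$ with the following properties.
\begin{enumerate}[(i)]
\item All points of $U$ have the same clusters $A_1,\dots,A_k$.
\item There are smooth maps $f:U\to M$ and $\lambda_1,\dots,\lambda_k:U\to\R$ such that, for each $x\in U$, the numbers $\lambda_a(x)$ are distinct and
\begin{equation}\label{eqn:section}
D_af(x)=\lambda_a(x)\,D_ax\qquad\text{for }a=1,\dots,k.
\end{equation}
\item Each of the maps $\pi_a$ and $\widehat\pi_a$ has constant rank on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $F(x)$ is the kernel of $y\mapsto(D_ey\wedge D_ex)_{e\in E}$, which depends smoothly on $x$. Restrict to the open subset where the rank of this map is largest. There the spaces $F(x)$ form a smooth vector bundle. So each $y\in F(x)$ extends to a local smooth section, and the scale factors of that section are smooth. It follows that two elements in different clusters at $x$ are in different clusters at all nearby points. Choose $x$ with as many clusters as possible. Then (i) holds near $x$.

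A real vector space is not a finite union of proper subspaces, so some $y\in F(x)$ has different scale factors on all the clusters. A local section through $y$ gives (ii). Finally, any smooth map has constant rank on the open set where its rank is largest. Shrinking once for each map gives (iii).
\end{proof}

The next statement says that the shape of one cluster can be varied, in any way that it can vary at all, while the other shapes are held fixed.

\begin{proposition}\label{prop:independent}
For $x\in U$ and each $a$,
\[
T_xS=\ker d\pi_a+\ker d\widehat\pi_a.
\]
\end{proposition}

\begin{proof}
Let $\Theta:T_xS\to M$ be the differential of $f$ at $x$. Differentiating (\ref{eqn:section}) along $\xi\in T_xS$ gives
\begin{equation}\label{eqn:theta}
D_b\Theta\xi=\lambda_b(x)\,D_b\xi+d\lambda_b(\xi)\,D_bx\qquad\text{for }b=1,\dots,k.
\end{equation}
For each $e$, both $D_e\xi$ and $D_ex$ lie in $W_e(x)$, and hence so does $D_e\Theta\xi$. By (a), $\Theta$ maps $T_xS$ into itself. We can therefore iterate (\ref{eqn:theta}), and for every polynomial $P$ we obtain
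\[
D_bP(\Theta)\xi\equiv P(\lambda_b(x))\,D_b\xi\pmod{\R\,D_bx}.
\]
Choose $P$ with $P(\lambda_a(x))=1$ and $P(\lambda_b(x))=0$ for $b\ne a$. Then $P(\Theta)\xi\in\ker d\widehat\pi_a$ and $\xi-P(\Theta)\xi\in\ker d\pi_a$.
\end{proof}

\begin{theorem}\label{thm:split}
Under assumptions (a) and (b), the points that split are dense in $S$.
\end{theorem}

\begin{proof}
We show that every $x\in U$ splits. This is clear if $k=1$, so let $k\ge2$. Fix $a$ and put $K=\bigcap_{b\ne a}H_b(x)$. Let $N\subset U$ be the fiber of $\widehat\pi_a$ through $x$. By the constant rank theorem, $N$ is a manifold with $T_xN=\ker d\widehat\pi_a$. Each $x'\in N$ has $D_bx'\in\R\,D_bx$ for all $b\ne a$, and so
\[
N\subset K.
\]

Again by the constant rank theorem, $\pi_a$ is a submersion from a neighborhood $U'\subset U$ of $x$ onto a manifold $Y$. By Proposition \ref{prop:independent}, $d\pi_a(T_xN)=d\pi_a(T_xS)$, so the restriction of $\pi_a$ to $N\cap U'$ is still a submersion to $Y$ at $x$. Its image therefore contains an open neighborhood of $\pi_a(x)$ in $Y$. Let $U''$ be the preimage of this neighborhood in $U'$.

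For each $x''\in U''$ there is an $x'\in N$ such that $D_ax''$ is a multiple of $D_ax'$. Hence $D_a(U'')$ lies in the linear space $D_a(K)$. By (b), $U''$ spans $M$, so $D_a(M)=D_a(K)$. This gives
\[
M=K+\ker D_a=K+H_a(x).
\]
Taking annihilators, $H_a(x)^\perp$ meets $\sum_{b\ne a}H_b(x)^\perp$ only in $0$. Since $a$ was arbitrary, $x$ splits.
\end{proof}

\begin{corollary}\label{cor:split}
Suppose that $x$ splits. Then $\codim F(x)=\rho$, the clusters of $x$ form an optimal partition, and every optimal partition refines this one. For each cluster $A$, the conditions $D_ey\in\R\,D_ex$ with $e\in A$ already imply that $y\in H_A(x)$.
\end{corollary}

\begin{proof}
By (\ref{eqn:intersection}), $\codim F(x)=\sum_a(d(A_a)-1)\ge\rho$, and (\ref{eqn:upper}) gives the opposite inequality. If $\mathcal P$ is any optimal partition, equality holds throughout (\ref{eqn:upper}). Then $F(x)=\bigcap_{A\in\mathcal P}H_A(x)$, so each part of $\mathcal P$ lies in a cluster.

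Let $L_a\subset H_a(x)^\perp$ be the span of the linear conditions imposed by the elements of $A_a$. Then $\sum_aL_a=F(x)^\perp=\bigoplus_aH_a(x)^\perp$, which forces $L_a=H_a(x)^\perp$ for each $a$.
\end{proof}

\section{Generic packings}\label{sec:generic}

Let $X(G)\subset\R^{3n}$ be the set of all packings with contact graph $G$. It is a semi-algebraic set defined over $\Q$, and by Proposition \ref{prop:smooth} it is a manifold of dimension $3n-m$. We call $x\in X(G)$ \emph{generic} if its coordinates generate a field of transcendence degree $3n-m$ over $\Q$, which is the most that the contacts allow. Almost every point of $X(G)$ is generic. A semi-algebraic set over $\Q$ of dimension less than $3n-m$ contains no generic point. See \cite{BCR} for the standard facts about semi-algebraic sets used here.

\begin{proposition}\label{prop:generic}
The set $Z$ of packings in $X(G)$ that do not split is semi-algebraic over $\Q$, and $\dim Z<3n-m$. In particular, every generic packing splits.
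\end{proposition}

\begin{proof}
The spaces in (\ref{eqn:FH}) are defined by polynomial equations in $x$ and $y$ with integer coefficients, and $E$ has finitely many partitions. So splitting is a first-order condition on $x$, and $Z$ is semi-algebraic over $\Q$ by the Tarski--Seidenberg theorem.

The manifold $X(G)$ satisfies (a) by Proposition \ref{prop:smooth}, with
\[
W_{ij}(x)=\{(\mathbf w,t)\in\R^2\times\R\mid\uu_{ij}\cdot\mathbf w=t\}.
\]
It satisfies (b) by Proposition \ref{prop:span}. By Theorem \ref{thm:split}, $Z$ has empty interior in $X(G)$, so it has smaller dimension.
\end{proof}

\section{The rank theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $x$ be a generic packing with contact graph $G$. Then
\[
\rank R(x)=\rho(G)=\min_{\mathcal P}\sum_{A\in\mathcal P}\bigl(3n(A)-3-b(A)\bigr),
\]
where $\mathcal P$ runs over the partitions of $E$ into connected sets. Furthermore:
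\begin{enumerate}[(i)]
\item The clusters of $x$ are the parts of the unique coarsest optimal partition. In particular they are connected, and they depend only on $G$.
\item A cluster taken by itself has only trivial flexes if it is not bipartite, and only sums of trivial flexes and gear motions if it is bipartite.
\item The restriction of any stress to a cluster is a stress.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:generic}, $x$ splits. The formula and statements (i) and (ii) are Corollary \ref{cor:split}, translated by Proposition \ref{prop:coordinates}. The rows of $R(x)$ that belong to different clusters span independent subspaces. So a dependency among all the rows restricts to a dependency on each cluster, which is (iii).
\end{proof}

The analogue of Laman's theorem is a special case.

\begin{corollary}\label{cor:laman}
A generic packing has no non-zero stress if and only if every non-empty connected set of contacts $A$ satisfies
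\[
2|A|\le3n(A)-3,\qquad\text{and}\qquad 2|A|\le3n(A)-4\ \text{ if $A$ is bipartite.}
\]
It is isostatic if and only if, in addition, $2m=3n-3$.
\end{corollary}

\begin{proof}
The inequalities say that $2|A|\le c(A)$. If they hold, every partition has sum at least $2m$, and the rows of $R(x)$ are independent. If one fails, then $A$ together with the remaining single edges is a partition with sum less than $2m$. When the rows are independent, the flexes have dimension $3n-2m$.
\end{proof}

In a sample of grains the radii are given in advance. We pass to fixed radii as in \cite{CGSY,CGT}, by projecting the space of packings to the space of radii and comparing dimensions.

\begin{corollary}\label{cor:radii}
Fix radii $r_1,\dots,r_n$ that are algebraically independent over $\Q$. The packings with these radii and contact graph $G$, if there are any, form a manifold of dimension $2n-m$. The conclusions of Theorem \ref{thm:main} hold on it outside a semi-algebraic subset of smaller dimension.
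\end{corollary}

\begin{proof}
The point $\rr$ lies in no semi-algebraic subset of $\R^n$ that is defined over $\Q$ and has dimension less than $n$. By Sard's theorem, the critical values of the projection $X(G)\to\R^n$ form such a set. So the fiber over $\rr$ is a manifold of dimension $2n-m$. Since $\dim Z<3n-m$, the radii over which the fiber of $Z$ has dimension at least $2n-m$ also form such a set. The proof of Theorem \ref{thm:main} applies to every packing outside $Z$.
\end{proof}

\begin{corollary}\label{cor:four}
A generic packing with a $4$-connected contact graph is infinitesimally rigid.
\end{corollary}

\begin{proof}
The graph is planar and has at least $2n$ edges, so it is not bipartite. By Theorem \ref{thm:main}(ii), it is enough to show that there is only one cluster.

Suppose there are more. Call a vertex \emph{shared} if it lies in at least two clusters. Let $\nu$ be the number of shared vertices, and $\nu(A)$ the number of them in the cluster $A$. Then
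\[
\rho(G)=3(n-\nu)+\sum_A\bigl(3\nu(A)-3-b(A)\bigr).
\]
An edge joining two vertices of a cluster belongs to that cluster, because those centers move rigidly. So no cluster contains every vertex. If $A$ has a vertex that is not shared, its shared vertices therefore separate $G$. It follows that $\nu(A)\ge\min(4,n(A))$. Also, a cluster with three vertices is a triangle, since a path of two edges has $c=5>2+2$.

Divide the term $3\nu(A)-3-b(A)$ equally among the shared vertices of $A$. A single edge gives $1$ to each of them, and any other cluster gives at least $2$. Each shared vertex has degree at least $4$ and lies in at least two clusters, so it receives at least $3$. Hence $\rho(G)\ge3n$, which is impossible because of the trivial flexes.
\end{proof}

\section{Computations}\label{sec:computations}

The function $d$ is submodular, since $d(A)$ is the dimension of a sum of subspaces indexed by $A$. Formula (\ref{eqn:rho}) is the Dilworth truncation of $d-1$, so $\rho(G)$ can be computed in polynomial time \cite[Chapter 48]{Schrijver}.

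We can now compare $\rho(G)$ with the count in current use. When no contact slips, the $(3,3)$ pebble game doubles each edge of $G$ and finds the size $\rho_0(G)$ of a largest union of three forests \cite{Henkes,LeeStreinu}. By the matroid union theorem \cite[Chapter 42]{Schrijver},
\begin{equation}\label{eqn:pebble}
\rho_0(G)=\min_{\mathcal P}\sum_{A\in\mathcal P}\min\bigl(2|A|,\ 3n(A)-3\bigr),
\end{equation}
again over the partitions of $E$ into connected sets.

\begin{theorem}\label{thm:pebble}
We have $\rho(G)\le\rho_0(G)$, with equality if and only if every bipartite cluster $B$ of a generic packing has $2|B|=3n(B)-4$. In particular, the pebble game gives the correct generic rank whenever $G$ has no $4$-cycle.
\end{theorem}

\begin{proof}
Take a partition attaining the minimum in (\ref{eqn:pebble}), and break each part with $2|A|\le3n(A)-3$ into single edges. In the resulting partition $\mathcal P$, each single edge contributes $2$ to $\rho_0(G)$ and each larger part contributes $3n(A)-3$. So
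\[
\rho(G)\le\sum_{A\in\mathcal P}c(A)\le\rho_0(G).
\]
Suppose that equality holds. Then $\mathcal P$ is optimal, and its only bipartite parts are single edges. Since $\mathcal P$ refines the partition into clusters, it breaks each bipartite cluster $B$ into single edges. Both partitions are optimal, so $2|B|=c(B)=3n(B)-4$. Conversely, if every bipartite cluster satisfies this equation, then using the clusters in (\ref{eqn:pebble}) gives $\rho_0(G)\le\rho(G)$.

By optimality, a bipartite cluster always has $2|B|\ge3n(B)-4$. If the inequality is strict, then $B$ is not a tree. A connected planar graph whose shortest cycle has length at least $6$ has $2|B|\le3n(B)-6$, by Euler's formula. So $B$ contains a $4$-cycle.
\end{proof}

For example, suppose that $G$ is $3$-edge-connected. The doubled graph is $6$-edge-connected, so it has three edge-disjoint spanning trees by the theorem of Tutte and Nash-Williams \cite[Chapter 51]{Schrijver}. Thus $\rho_0(G)=3n-3$, and the pebble game reports a rigid packing. If $G$ has no $4$-cycle, as for the dodecahedron, a generic packing is indeed infinitesimally rigid.

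With $4$-cycles the error can be large. Let $Q$ be the graph of the cube with one vertex removed. It is bipartite with $7$ vertices, so $c(Q)=17$, and its three vertices of degree $2$ lie on one face. Take any $3$-connected cubic planar graph with $N\ge6$ vertices. Replace each vertex by a copy of $Q$, attaching the three old edges to those three vertices. The result is a $3$-connected cubic planar graph $G$ with $n=7N$, so the pebble game calls it rigid. But the partition into the copies of $Q$ and the $3N/2$ old edges gives
\[
\rho(G)\le17N+3N=3n-N.
\]
By Corollary \ref{cor:upper}, every packing with this graph has at least $n/7$ independent flexes. Those that move all the centers rigidly form a space of dimension at most $4$. So the missed motions change the shape of the packing, and are not just spins of the disks. This also shows that $4$-connectivity cannot be weakened to $3$-connectivity in Corollary \ref{cor:four}.

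\section{The sliding case}\label{sec:sliding}

A contact that has reached the Coulomb threshold is counted as one constraint instead of two \cite{Shundyak,Henkes}. To model this, divide the contacts of a packing $x^0$ into a set $E_1$ of contacts that stick and a set $E_0$ of contacts that slide. We impose (\ref{eqn:flex}) on $E_1$, and on $E_0$ only the normal condition
\begin{equation}\label{eqn:normal}
(\vv_j-\vv_i)\cdot(\p_j-\p_i)=0.
\end{equation}
Let $S$ be the manifold of Section \ref{sec:manifold} for this $E_1$. On $S$ the sticking pairs are exactly tangent, while the sliding pairs may have small overlaps or gaps.

\begin{theorem}\label{thm:sliding}
For almost every $x\in S$, the rank of this system is
\begin{equation}\label{eqn:sliding}
\min_{\mathcal P}\sum_{A\in\mathcal P}\bigl(2n(A)-3+n(A\cap E_1)-b(A\cap E_1)\bigr),
\end{equation}
where $\mathcal P$ runs over the partitions of $E$ into connected sets, and $n(\emptyset)=b(\emptyset)=0$. At every $x\in S$ the rank is at most this number.
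\end{theorem}

\begin{proof}
Keep (\ref{eqn:D}) for $e\in E_1$. For $e=ij\in E_0$ put $D_ey=\q_j-\q_i$ and $W_e(x)=\R^2$. With $\vv_i=J\q_i$, condition (\ref{eqn:normal}) says that $D_ey\in\R\,D_ex$, so the solution space is again $F(x)$. Counting the variables $\q$ and $\s$ separately, a connected set $A$ has
\[
d(A)=2\bigl(n(A)-1\bigr)+n(A\cap E_1)-b(A\cap E_1).
\]
The function $d$ is still additive over components, so (\ref{eqn:sliding}) is the number $\rho$ of (\ref{eqn:rho}), and (\ref{eqn:upper}) gives the upper bound. Assumptions (a) and (b) hold by Propositions \ref{prop:smooth} and \ref{prop:span}. By Theorem \ref{thm:split} and Corollary \ref{cor:split}, the rank equals $\rho$ on a dense subset of $S$. The set where it is smaller is semi-algebraic with empty interior, so it has measure zero.
\end{proof}

\section{Conjecture}\label{sec:conjecture}

Theorem \ref{thm:sliding} says less than Theorem \ref{thm:main} in one respect. The configurations in which the sliding pairs are also exactly tangent have measure zero in $S$, and for them we have proved only the upper bound. We expect that it is attained.

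\begin{conjecture}
For a generic packing in $X(G)$, and any division of its contacts into $E_0$ and $E_1$, the rank is given by (\ref{eqn:sliding}).
\end{conjecture}

Our argument does not apply here, because $X(G)$ need not satisfy assumption (a) for the maps $D_e$ of Section \ref{sec:sliding}. A parallel redrawing can open a gap at a sliding contact.

\section{Remarks and related work}\label{sec:remarks}

Three lines of earlier work are close to this one.

The first is the counting of constraints in frictional granular material. The $(3,3)$ count is used in \cite{Henkes,LHS,LKDSH}, and Lester and Li \cite{Lester} also give a pebble algorithm for frictional assemblies. Gear motions are well known in that literature. What Theorem \ref{thm:main} adds is a proof that, for the actual geometry of tangent disks, one gear motion for each bipartite cluster accounts for the whole difference from generic pinned bodies.

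The second is the theory of frictionless packings with generic radii. Treating the radii as variables and counting the dimension of the packings with a fixed graph comes from \cite{CGSY}, and Proposition \ref{prop:smooth} comes from \cite{CGT}. In those papers genericity excludes redundant contacts. With friction, redundant constraints occur even for generic radii, as they do for three mutually tangent disks, and so the problem is to compute a rank.

The third is combinatorial rigidity. When $S$ is an open subset of $M$, the rank formula of Section \ref{sec:splitting} is a form of Lov\'asz's theorem on generic hyperplane sections \cite{Lovasz}, which Lov\'asz and Yemini \cite{LY} used to prove Laman's theorem. Theorem \ref{thm:split} shows that the formula survives on submanifolds satisfying (a) and (b), however large their codimension. Other cases where a generic count survives special geometry are the molecular theorems of Jackson and Jord\'an \cite{JJ} and of Katoh and Tanigawa \cite{KT}, which were proved by induction on the graph.

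Several questions remain.
\begin{enumerate}
\item What is the formula for packings in a flat torus or in a polygonal container? M\"obius transformations do not act on such packings, so Proposition \ref{prop:span} needs a replacement.
\item Is there a pebble game for $\rho(G)$ that is as fast as the one for $\rho_0(G)$? By Theorem \ref{thm:pebble}, the two differ only in the presence of overbraced bipartite clusters.
\item Our results concern linear equations. Which of the stresses can also be compressive and satisfy Coulomb's inequality, once a load is applied at the boundary?
\item Is there a similar count for rough balls in space? There a flex is no longer a parallel redrawing, so another idea seems to be needed.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AZ} M. Aigner and G. M. Ziegler. \emph{Proofs from THE BOOK}, chapter ``Three applications of Euler's formula''. Springer, sixth edition, 2018.

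\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CGSY} R. Connelly, S. J. Gortler, E. Solomonides, and M. Yampolskaya. The isostatic conjecture. arXiv:1702.08442, 2017.

\bibitem{CGT} R. Connelly, S. J. Gortler, and L. Theran. Rigidity for sticky discs. \emph{Proc. R. Soc. A}, 475:20180773, 2019.

\bibitem{Henkes} S. Henkes, D. A. Quint, Y. Fily, and J. M. Schwarz. Rigid cluster decomposition reveals criticality in frictional jamming. \emph{Phys. Rev. Lett.}, 116:028301, 2016. arXiv:1508.00122.

\bibitem{JJ} B. Jackson and T. Jord\'an. Pin-collinear body-and-pin frameworks and the molecular conjecture. \emph{Discrete Comput. Geom.}, 40:258--278, 2008.

\bibitem{KT} N. Katoh and S. Tanigawa. A proof of the molecular conjecture. \emph{Discrete Comput. Geom.}, 45:647--700, 2011.

\bibitem{Laman} G. Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.}, 4:331--340, 1970.

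\bibitem{LeeStreinu} A. Lee and I. Streinu. Pebble game algorithms and sparse graphs. \emph{Discrete Math.}, 308:1425--1437, 2008.

\bibitem{Lester} D. Lester and R. Li. The frictional pebble game: an algorithm for rigidity percolation in saturated frictional assemblies. \emph{J. Comput. Phys.}, 369:225--236, 2018.

\bibitem{LHS} K. Liu, S. Henkes, and J. M. Schwarz. Frictional rigidity percolation and minimal rigidity proliferation: from a new universality class to superuniversality. arXiv:1807.09966, 2018.

\bibitem{LKDSH} K. Liu, J. E. Kollmer, K. E. Daniels, J. M. Schwarz, and S. Henkes. Sponge-like rigid structures in frictional granular packings. \emph{Phys. Rev. Lett.}, 126:088002, 2021. arXiv:2006.00557.

\bibitem{Lovasz} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, pages 45--86. Academic Press, 1977.

\bibitem{LY} L. Lov\'asz and Y. Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods}, 3:91--98, 1982.

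\bibitem{Schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Shundyak} K. Shundyak, M. van Hecke, and W. van Saarloos. Force mobilization and generalized isostaticity in jammed packings of frictional grains. \emph{Phys. Rev. E}, 75:010301, 2007.

\bibitem{Stephenson} K. Stephenson. \emph{Introduction to Circle Packing}. Cambridge University Press, 2005.

\bibitem{Tay} T.-S. Tay. Linking $(n-2)$-dimensional panels in $n$-space II: $(n-2,2)$-frameworks and body and hinge structures. \emph{Graphs Combin.}, 5:245--273, 1989.

\bibitem{Whiteley-union} W. Whiteley. The union of matroids and the rigidity of frameworks. \emph{SIAM J. Discrete Math.}, 1:237--255, 1988.

\bibitem{Whiteley-matroids} W. Whiteley. Some matroids from discrete applied geometry. In \emph{Matroid Theory}, Contemp. Math. 197, pages 171--311. Amer. Math. Soc., 1996.

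\end{thebibliography}
\end{document}
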